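\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Hi}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title[Gaussian states and a sharp robust Hudson theorem]{Gaussian states and a sharp robust Hudson theorem over general quantum kinematical systems}
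\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Gaussian states, in the sense of Bernstein, over every second countable locally compact abelian phase space $G$ with a Heisenberg multiplier. The group need not be 2-regular or of the form $F\times\widehat F$, and the multiplier is arbitrary. We then prove Hudson's theorem for all 2-regular phase spaces, in a quantitative form. Let $\R^{2n}$ be the Euclidean part of $G$, and suppose that the Wigner function of a pure state has negative mass at most $\delta$. The trace distance from this state to the pure Gaussian states is at most $30\delta$ if $n=0$, and at most $Cn/\sqrt{\log(1/\delta)}$ if $n\ge1$, where $C$ is an absolute constant. No continuity or energy assumption is made. Both bounds are optimal up to absolute constants, the second one simultaneously in $n$ and $\delta$.
\end{abstract}

\maketitle
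\tableofcontents

\section{Introduction}

In the phase space picture of quantum mechanics, a state is encoded by its characteristic function or, dually, by its Wigner function. Two families stand out in this picture: Gaussian states of bosonic modes and stabilizer states of qudits. By the theorems of Hudson, Soto and Claverie \cite{Hud,SC} and, for odd local dimension, of Gross \cite{Gro}, these are the only pure states with non-negative Wigner function. The mass of the negative part of the Wigner function, called the \emph{negativity}, has become a standard measure of non-classicality (see, e.g., \cite{VMGE}).

Both settings are instances of a quantum kinematical system, that is, a locally compact abelian (LCA) group $G$ with a non-degenerate 2-cocycle $\sigma$. Beny, Crann, Lee, Park and Youn \cite{BCLPY} introduced \emph{B-Gaussian states} over such systems by means of Bernstein's functional equation. They classified these states when $G=F\times\widehat F$ is 2-regular and $\sigma$ is the canonical normalized cocycle, and they treated $\T^m\times\Z^m$ and $\Z_2^{2m}$ by separate arguments. They also proved Hudson's theorem for continuous wave functions on totally disconnected 2-regular $F$. Nicola and Riccardi \cite{NR} later removed the continuity assumption and covered every 2-regular $F$ with a compact open subgroup. This leaves out systems that combine bosonic modes with other degrees of freedom, as well as phase spaces that are not presented as $F\times\widehat F$.

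A finer question is whether a pure state of \emph{small} negativity must be \emph{close} to a Gaussian state. Write $\nu(\psi)$ for the negativity of $\psi$ and $D(\psi)$ for its trace distance to the pure B-Gaussian states. For qudits of odd dimension $d$, Gross, Nezami and Walter \cite[Theorem 8.4]{GNW} proved the robust Hudson theorem $D(\psi)^2\le 9d^2\nu(\psi)$. This bound degenerates as $d\to\infty$, and we know of no counterpart for an infinite phase space, even for one bosonic mode. The bounds of \cite{MKC} concern mixed states of zero negativity, and the robust Gaussianity tests of \cite{BCWW} start from the acceptance probability of a measurement on several copies.

We first classify the B-Gaussian states of an arbitrary system $(G,\sigma)$ (Theorem \ref{t:class}). The phase space always splits as $\R^{2n}\oplus G_c$, where $G_c$ has a compact open subgroup. Every B-Gaussian state is the product of a bosonic Gaussian state and a stabilizer-type state attached to a compact open subgroup of $G_c$, and we determine which subgroups occur. This single statement contains the classifications of \cite{BCLPY} mentioned above, and it also applies to the phase spaces of \cite{PSV} that have no configuration space.

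Our main result is a robust Hudson theorem for all 2-regular systems (Theorem \ref{t:main}):
\[
D(\psi)\le 30\,\nu(\psi)\quad(n=0),\qquad\qquad
D(\psi)\le \frac{C\,n}{\sqrt{\log(1/\nu(\psi))}}\quad(n\ge1).
\]
Here $C$ is an absolute constant, and both bounds are attained up to absolute constants. For qudits, the first bound removes the dependence on $d$ from \cite{GNW} and improves the rate from $\sqrt\nu$ to $\nu$. The second shows that oscillators behave very differently: an $n$-mode state can stay at a fixed distance from all pure Gaussian states while its negativity is $e^{-cn^2}$, and the exponent $n^2$ is the largest possible. At zero negativity we obtain Hudson's theorem for every 2-regular phase space (Corollary \ref{c:hudson}).

The proof rests on an approximate midpoint log-concavity of the matrix coefficients of the Weyl representation (Proposition \ref{p:mid}). It is a phase space version, with an error term, of the inequality for wave functions in \cite[Lemma 11]{Gro} and \cite[Lemma 8.4]{BCLPY}. We use it to split off the non-Euclidean part, to find a Gaussian state of non-negligible overlap, and to control tails. The remaining step makes Hudson's argument on the zeros of the Bargmann transform quantitative, in the manner of Sapogov's stability theorem for Cram\'er's decomposition \cite{Sap}.

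\section{Preliminaries on quantum kinematical systems}

\subsection{Phase spaces and Weyl representations}

All LCA groups are second countable, and inner products are linear in the second argument. Let $\sigma:G\times G\to\T$ be a Borel 2-cocycle with $\sigma(a,0)=\sigma(0,a)=1$, and put $\Delta(a,b)=\sigma(a,b)\overline{\sigma(b,a)}$. We assume that $\sigma$ is a \emph{Heisenberg multiplier}, meaning that $a\mapsto\Delta(a,\cdot)$ is a topological isomorphism $G\to\widehat G$. A \emph{$\sigma$-representation} is a Borel family of unitaries with $W(a)W(b)=\sigma(a,b)W(a+b)$. We use three standard facts.

\begin{enumerate}
\item[(F1)] Up to equivalence there is one irreducible $\sigma$-representation $W$, acting on a space $\Hi$, and every $\sigma$-representation is a multiple of it. It is strongly continuous if $\sigma$ is continuous. (See \cite{DV}.)
\item[(F2)] For a unique Haar measure $\mu$, the map $f\mapsto\int_G f(a)W(a)\,d\mu(a)$ extends to a unitary from $L^2(G)$ onto the Hilbert--Schmidt class. Its inverse sends a trace class operator $A$ to the \emph{characteristic function} $\chi_A(a)=\tr(W(a)^*A)$. (See \cite[Theorem 7.1]{KL} and \cite[Section 3]{BCLPY}.)
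\item[(F3)] Two Borel 2-cocycles with the same $\Delta$ differ by the coboundary of a Borel function $G\to\T$ \cite{Kle}.
\end{enumerate}

We identify a unit vector $\psi$ with the state $|\psi\ra\la\psi|$. A subgroup $K$ is \emph{isotropic} if $\Delta=1$ on $K\times K$.

\subsection{Bosonic systems}\label{s:boson}

On $\R^{2n}$ let $\omega((x,\xi),(x',\xi'))=\xi\cdot x'-\xi'\cdot x$ and $\sigma_0=e^{\pi i\omega}$. The irreducible $\sigma_0$-representation is
\[
W_0(x,\xi)\psi(t)=e^{-\pi i x\cdot\xi+2\pi i\xi\cdot t}\psi(t-x),\qquad\psi\in L^2(\R^n),
\]
and the measure in (F2) is Lebesgue measure. A \emph{bosonic Gaussian state} is a state with characteristic function $e^{i\ell-q}$, where $\ell$ is a real linear form and $q$ is a non-negative quadratic form.

We refer to \cite{Fol} for the following. Up to phases, the Gaussian unit vectors form the orbit of $g(t)=2^{n/4}e^{-\pi|t|^2}$ under the \emph{Gaussian unitaries}, which are the products of Weyl and metaplectic operators. Metaplectic operators transform characteristic functions by linear symplectic maps, and Gaussian unitaries transform Wigner functions by affine symplectic maps. Identify $z=(x,\xi)$ with $x-i\xi\in\C^n$. The Bargmann transform $\B$ is a unitary from $L^2(\R^n)$ onto the entire functions in $L^2(\C^n,e^{-\pi|z|^2}dz)$, with $\B g=1$ and
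\begin{equation}\label{e:barg}
|\la W_0(z)g,\psi\ra|=|\B\psi(z)|\,e^{-\pi|z|^2/2}.
\end{equation}
A unit vector $\psi$ is Gaussian if and only if $\B\psi$ is the exponential of a polynomial of degree at most two.

\subsection{The Euclidean part of a phase space}

\begin{lem}\label{l:split}
There is a $\Delta$-orthogonal decomposition $G=\R^{2n}\oplus G_c$ such that $\Delta=e^{2\pi i\omega}$ on $\R^{2n}$ and $G_c$ has a compact open subgroup.
\end{lem}

\begin{proof}
By \cite[24.30]{HR}, $G=\R^d\times G_1$, where $G_1$ has a compact open subgroup. On $\R^d$ we have $\Delta=e^{2\pi i\omega'}$ for an alternating real bilinear form $\omega'$. The isomorphism $G\to\widehat G$ carries the radical of $\omega'$ onto a closed connected subgroup of $(\R^d)^\perp\cong\widehat{G_1}$. Since $\widehat{G_1}$ has a compact open subgroup, this radical is compact, and hence zero. So $d=2n$ and $\omega'=\omega$ in a suitable basis.

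For $a\in G$ let $p(a)$ be the unique point of $\R^{2n}$ with $\Delta(p(a),\cdot)=\Delta(a,\cdot)$ on $\R^{2n}$. Then $p$ is a continuous homomorphism that fixes $\R^{2n}$ pointwise, and we take $G_c=\ker p\cong G_1$.
\end{proof}

We fix such a decomposition and write points of $G$ as $(v,y)$. The restriction of $\sigma$ to $G_c$ is again a Heisenberg multiplier. For a compact open subgroup $K\le G_c$, the group
\[
K^\Delta=\{y\in G_c:\Delta(y,k)=1\text{ for all }k\in K\}
\]
corresponds to the annihilator of $K$, so it is compact and open. By (F1) and (F3) we may write $\Hi=L^2(\R^n)\otimes\Hi_c$ and
\begin{equation}\label{e:tensor}
W(v)=\alpha(v)\,W_0(v)\otimes I,\qquad W(y)=I\otimes W_c(y),\qquad v\in\R^{2n},\ y\in G_c.
\end{equation}
Here $\alpha:\R^{2n}\to\T$ is Borel and $W_c$ is irreducible. The second formula holds because $W(y)$ commutes with every $W(v)$. Note that $\sigma=\sigma_0$ on $\R^{2n}$ if and only if $\alpha$ is a character. We let $\mu_c$ be the measure given by (F2) for $W_c$, so that $d\mu=dv\,d\mu_c$.

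\section{Gaussian states over arbitrary phase spaces}

By Bochner's theorem, the definition in \cite[Section 4]{BCLPY} can be phrased as follows.

\begin{defn}
A state $\rho$ is \emph{B-Gaussian} if $\chi=\chi_\rho$ is continuous, positive definite, and satisfies
\begin{equation}\label{e:bern}
\chi(a+b)\chi(a-b)=\chi(a)^2|\chi(b)|^2,\qquad a,b\in G.
\end{equation}
\end{defn}

\begin{defn}
A compact open subgroup $K\le G_c$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $y\in G_c$ and $2y\in K$ imply $y\in K$;
\item[(A2)] $\sigma((v,k),(v',k'))=\sigma_0(v,v')$ for all $v,v'\in\R^{2n}$ and $k,k'\in K$.
\end{enumerate}
\end{defn}

\begin{thm}\label{t:class}
Let $\sigma$ be any Heisenberg multiplier on $G$. For a state $\rho$ on $\Hi$, the following are equivalent:
\begin{enumerate}
\item $\rho$ is B-Gaussian;
\item there are a bosonic Gaussian state $\rho_n$ on $L^2(\R^n)$, an admissible subgroup $K$ and $\gamma\in\widehat K$ such that
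\[
\rho=\rho_n\otimes\rho_{K,\gamma},\qquad \rho_{K,\gamma}=\int_K\gamma(k)W_c(k)\,d\mu_c(k).
\]
\end{enumerate}
Every triple $(\rho_n,K,\gamma)$ as in (2) defines a state, and this state determines the triple. The rank of $\rho_{K,\gamma}$ is $\mu_c(K)^{-1}$.
\end{thm}

We begin with the easier direction.

\begin{proof}[Proof of Theorem \ref{t:class}, $(2)\Rightarrow(1)$]
By (A2), $k\mapsto\gamma(k)W_c(k)$ is a unitary representation of $K$. Hence $P_\gamma=\mu_c(K)^{-1}\rho_{K,\gamma}$ is the projection onto its fixed vectors. By (F2), $\tr P_\gamma=\|P_\gamma\|_2^2=\mu_c(K)^{-1}$, so $\rho_{K,\gamma}$ is a state of the stated rank.

For $k\in K$ we have $W_c(k)^*P_\gamma=\gamma(k)P_\gamma$. For $y\notin K$, the operators $W_c(y)P_\gamma$ and $P_\gamma$ correspond under (F2) to functions supported on the disjoint sets $y+K$ and $K$, so $\tr(W_c(y)^*P_\gamma)=0$. Using (A2) and \eqref{e:tensor}, we get
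\begin{equation}\label{e:chi}
\chi_\rho(v,y)=\overline{\alpha(v)}\,\tr(W_0(v)^*\rho_n)\,\gamma(y)1_K(y),
\end{equation}
where $\alpha$ is a character. Each of the three factors is continuous, positive definite and satisfies \eqref{e:bern}. For $\gamma1_K$ this uses (A1), which shows that $y\pm y'\in K$ if and only if $y,y'\in K$. Formula \eqref{e:chi} also gives uniqueness.
\end{proof}

For the converse we need Cram\'er's theorem \cite{Cra}: if a sum of two independent real random variables is normal, then each is normal. Here constants count as normal.

\begin{lem}\label{l:cramer}
Let $U$ be a strongly continuous unitary representation or $\sigma_0$-representation of $\R^{2n}$, let $\Omega$ be a unit vector, and put $f(v)=\la U(v)\Omega,\Omega\ra$. If $|f|=e^{-q}$ for a quadratic form $q$, then $f=e^{i\ell-q}$ for a real linear form $\ell$.
\end{lem}

\begin{proof}
For fixed $v$, the operators $U(tv)$ form a one-parameter group. So $t\mapsto f(tv)$ is the characteristic function of a random variable $X$. If $X'$ is an independent copy, then $X-X'$ is normal, and hence so is $X$. Thus $f(tv)=e^{it\ell(v)-t^2q(v)}$ for a real homogeneous function $\ell$.

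In particular $\|(U(tv)-I)\Omega\|^2=2-2\operatorname{Re}f(tv)=O(t^2)$, and therefore
\[
\la(U(tv)-I)(U(tv')-I)\Omega,\Omega\ra=O(t^2).
\]
Since $U(tv)U(tv')=(1+O(t^2))U(tv+tv')$, this reads $f(tv+tv')-f(tv)-f(tv')+1=O(t^2)$. Hence $\ell$ is additive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}, $(1)\Rightarrow(2)$]
Let $\chi=\chi_\rho$ and $H=\{\chi\ne0\}$. By \eqref{e:bern}, $H$ is an open subgroup, and $2a\in H$ implies $a\in H$. So $H=\R^{2n}\oplus K$ for an open subgroup $K\le G_c$ satisfying (A1). On $H$, the continuous function $q=-\log|\chi|\ge0$ satisfies $q(a+b)+q(a-b)=2q(a)+2q(b)$. It is therefore a quadratic form on $\R^{2n}$. Since $q(2a)=4q(a)$, it vanishes on every compact subgroup of $H$.

We claim that if $|\chi(k)|=1$, then
\begin{equation}\label{e:central}
\chi(a+k)=\chi(a)\chi(k)\quad\text{and}\quad\sigma(a,k)=\sigma(k,a)=1,\qquad a\in H.
\end{equation}
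Indeed, $\chi$ is the Fourier transform of a probability measure on $\widehat G$, and $k$ is almost surely constant as a function on $\widehat G$. This gives the first identity. Next, equality in the Cauchy--Schwarz inequality, applied to the eigenvectors of $\rho$, gives $W(k)^*\rho=\rho W(k)^*=\chi(k)\rho$. Multiplying by $W(a)^*$ and taking traces, we find
\[
\overline{\sigma(k,a)}\chi(a+k)=\overline{\sigma(a,k)}\chi(a+k)=\chi(a)\chi(k),
\]
and the claim follows.

Choose a compact open subgroup $K_0\le K$. Then \eqref{e:central} holds for $k\in K_0$, so $K\subseteq K_0^\Delta$, and $K$ is compact. Consequently \eqref{e:central} holds for all $k\in K$. Thus $\gamma=\chi|_K$ is a character and $\chi(v,y)=\chi(v)\gamma(y)1_K(y)$. Moreover $W(v,k)=W(v)W(k)=W(k)W(v)$ and $W(k)W(k')=W(k+k')$, whence $\sigma((v,k),(v',k'))=\sigma(v,v')$.

Let $\rho_n$ be the marginal of $\rho$ on $L^2(\R^n)$, and put $\chi_0(v)=\tr(W_0(v)^*\rho_n)=\alpha(v)\chi(v)$. Lemma \ref{l:cramer} applies to the positive definite function $\chi|_{\R^{2n}}$. It also applies to $\chi_0$, with $\Omega=\rho_n^{1/2}$ in the Hilbert--Schmidt class. So $\rho_n$ is Gaussian and $\alpha=\chi_0/\chi$ is a character. This proves (A2), and \eqref{e:chi} shows that $\rho=\rho_n\otimes\rho_{K,\gamma}$.
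\end{proof}

\begin{ex}
A finite phase space of even order has no B-Gaussian state, whatever the multiplier. Indeed, (A1) forces $K$ to contain the Sylow 2-subgroup, on which $\Delta$ is non-degenerate, while (A2) forces $K$ to be isotropic. This includes the fermionic and hard-core bosonic systems of \cite[Section 7]{BCLPY}.
\end{ex}

\begin{ex}
Let $G=\R^{2n}\oplus(\T^m\times\Z^m)\oplus\Z_d^{2l}$ with $d$ odd, equipped with the product of the normalized cocycles of \cite{BCLPY}. The admissible subgroups are $(\T^m\times\{0\})\oplus K'$ with $K'\le\Z_d^{2l}$ isotropic. So a B-Gaussian state of oscillators, rotors and qudits is the product of a bosonic Gaussian state, a Fourier basis state, and a normalized projection onto a stabilizer code.
\end{ex}

\section{Wigner functions over 2-regular groups}

From now on $G$ is \emph{2-regular}, meaning that $a\mapsto2a$ is a topological automorphism, and $\sigma(a,b)=\Delta(a,b/2)$. By (F3), any Heisenberg multiplier on $G$ differs from one of this form by a coboundary. For $G=F\times\widehat F$ this is the normalization used in \cite{BCLPY,NR}.

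We may take $\alpha=1$, so that $W=W_0\otimes W_c$. The admissible subgroups are now the compact open isotropic subgroups $K\le G_c$ with $2K=K$. Define $\lambda$ by $\mu_c(2E)=\lambda\mu_c(E)$. Testing on a compact open subgroup shows that $\lambda\le1$.

\subsection{Basic properties}

Since $\sigma$ is an alternating bicharacter, multiplying out $W(-z')W(-a)W(z)$ gives
\begin{equation}\label{e:shiftchi}
\chi_{W(z)AW(z')^*}(a)=\sigma(z,z')\,\Delta(m,a)\,\chi_A(a+z'-z),\qquad m=\frac{z+z'}2.
\end{equation}
The symplectic Fourier transform $\hat f(z)=\int f(a)\overline{\Delta(z,a)}\,d\mu(a)$ is a scalar multiple of a unitary on $L^2(G,\mu)$. For a unit vector $\psi$, apply (F2) and \eqref{e:shiftchi} to the states $\psi$ and $W(z)\psi$. The result is $\int|\chi_\psi(a)|^2\Delta(z,a)\,d\mu(a)=|\chi_\psi(z)|^2$. So the transform fixes the non-zero function $|\chi_\psi|^2$, and it is unitary.

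The \emph{Wigner function} of a trace class operator $A$ is $\W_A=\widehat{\chi_A}$. It is real when $A=A^*$, and
\begin{equation}\label{e:moyal}
\tr(A^*B)=\int_G\overline{\W_A}\,\W_B\,d\mu.
\end{equation}
Transforming \eqref{e:shiftchi} gives
\begin{equation}\label{e:shiftW}
\W_{W(z)AW(z')^*}(a)=\sigma(z,z')\,\Delta(m-a,z-z')\,\W_A(a-m).
\end{equation}

For a compact open subgroup $K\le G_c$ we have $\widehat{1_K}=\mu_c(K)1_{K^\Delta}$ on $G_c$, so $\mu_c(K)\mu_c(K^\Delta)=1$. Hence $\rho_{K,\gamma}$ is pure exactly when $K=K^\Delta$. In that case
\begin{equation}\label{e:coset}
\W_{\rho_{K,\gamma}}=1_{y_0+K},\qquad\text{where }\gamma=\Delta(y_0,\cdot)|_K.
\end{equation}

\begin{defn}
For a unit vector $\psi\in\Hi$, put
\[
\nu(\psi)=\int_G(\W_\psi)_-\,d\mu,\qquad D(\psi)=\inf_\phi\sqrt{1-|\la\phi,\psi\ra|^2}.
\]
Here $t_\pm=\max(\pm t,0)$, and $\phi$ ranges over the B-Gaussian unit vectors. If there are none, we set $D(\psi)=1$.
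\end{defn}

Recall that $\sqrt{1-|\la\phi,\psi\ra|^2}=\frac12\big\||\phi\ra\la\phi|-|\psi\ra\la\psi|\big\|_1$. The next lemma is a standard approximate identity argument (cf.\ \cite[Lemma 3.1]{NR}).

\begin{lem}\label{l:int}
If $\nu(\psi)<\infty$, then $\W_\psi$ is integrable, $\int\W_\psi\,d\mu=1$, and $\chi_\psi\in C_0(G)$.
\end{lem}

\begin{proof}
Let $O_j$ be compact symmetric neighborhoods shrinking to $0$, and put $k_j=\mu(O_j)^{-2}1_{O_j}*1_{O_j}$. Then $0\le\hat k_j\le1$ and $\hat k_j\to1$ pointwise. Since $\chi_\psi$ is continuous, $\int\W_\psi\hat k_j=\int\chi_\psi k_j\to1$. Fatou's lemma gives $\int(\W_\psi)_+\le1+\nu(\psi)$, and dominated convergence then gives $\int\W_\psi=1$. The last assertion is the Riemann--Lebesgue lemma.
\end{proof}

\subsection{A midpoint inequality}

\begin{prop}\label{p:mid}
Let $\psi,\phi$ be unit vectors and $V(z)=\la W(z)\phi,\psi\ra$. For $z,z'\in G$ and $m=(z+z')/2$,
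\begin{align}
|V(m)|^2&=\int\W_\psi(a)\W_\phi(a-m)\,d\mu(a),\label{e:husimi}\\
|V(z)|\,|V(z')|&\le|V(m)|^2+2\int\big(\W_\psi(a)\W_\phi(a-m)\big)_-\,d\mu(a).\label{e:mid}
\end{align}
\end{prop}

\begin{proof}
Apply \eqref{e:moyal} with $A=|\psi\ra\la\psi|$ and $B=W(z)|\phi\ra\la\phi|W(z')^*$, and use \eqref{e:shiftW}. For $z=z'=m$ this is \eqref{e:husimi}. In general it gives $|V(z)V(z')|\le\int|\W_\psi(a)\W_\phi(a-m)|\,d\mu(a)$. Now use $|t|=t+2t_-$.
\end{proof}

\begin{cor}\label{c:mid}
Suppose that $\nu=\nu(\psi)<\infty$. Put $u=|\chi_\psi|$ and $M=4^n(1+2\nu)^2$. Then $u$ is even, $u(0)=1$, $\int u^2\,d\mu=1$, $\int u\,d\mu\le M$, and
\begin{equation}\label{e:midu}
u(z)u(z')\le u(m)^2+e(m),\qquad m=(z+z')/2,
\end{equation}
for a function $e$ with $0\le e\le4M\nu$ and $\int e\,d\mu=4\nu(1+\nu)$.
\end{cor}

\begin{proof}
The first three properties follow from $W(-a)=W(a)^*$ and (F2). Take $\phi=\psi$ in \eqref{e:mid} and write $w=\W_\psi$. We obtain \eqref{e:midu} with
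\[
e(m)=2\int\big(w_+(a)w_-(a-m)+w_-(a)w_+(a-m)\big)\,d\mu(a).
\]
Its integral is $4\nu(1+\nu)$ by Lemma \ref{l:int}. The case $z'=0$ yields
\[
\int u\,d\mu=4^n\lambda\int u(2m)\,d\mu(m)\le4^n\big(1+4\nu(1+\nu)\big)=M.
\]
Hence $|w|\le M$, and so $e\le4M\nu$.
\end{proof}

\section{A robust Hudson theorem for 2-regular groups}

This section is devoted to the following theorem.

\begin{thm}\label{t:main}
There are absolute constants $C,c>0$ such that the following holds for every 2-regular phase space $G=\R^{2n}\oplus G_c$ and every $0<\delta\le1/2$.
\begin{enumerate}
\item If $n=0$, then $D(\psi)\le30\,\nu(\psi)$ for every unit vector $\psi$.
\item If $n\ge1$ and $\nu(\psi)\le\delta$, then $D(\psi)\le Cn/\sqrt{\log(1/\delta)}$.
\item Suppose that $G\ne\{0\}$ carries a pure B-Gaussian state. Then some unit vector $\psi$ with $\nu(\psi)\le\delta$ satisfies
\[
D(\psi)\ge\frac\delta2\quad\text{if }n=0,\qquad
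D(\psi)\ge c\min\Big\{1,\frac n{\sqrt{\log(1/\delta)}}\Big\}\quad\text{if }n\ge1.
\]
\end{enumerate}
\end{thm}

\subsection{Splitting off the non-Euclidean part}

By Theorem \ref{t:class}, a B-Gaussian state has no entanglement between $L^2(\R^n)$ and $\Hi_c$. We first show that small negativity forces an approximate version of this. The use of an uncertainty relation in Step 2 follows \cite{GNW}. We apply it only after $K$ is known to be a group, and this is what makes the constant independent of the local dimension.

\begin{prop}\label{p:split}
Suppose that $\nu=\nu(\psi)\le16^{-n}/30$. Then there is a B-Gaussian unit vector $\phi_c\in\Hi_c$ such that $\psi_n=(I\otimes\la\phi_c|)\psi\in L^2(\R^n)$ satisfies
\[
\|\psi_n\|^2\ge1-30\cdot16^n\nu^2,\qquad \nu\big(\psi_n/\|\psi_n\|\big)\le\nu/\|\psi_n\|^2.
\]
\end{prop}

\begin{proof}
We use the notation of Corollary \ref{c:mid}. Put $\eps=4M\nu$, so that $\eps\le4.56\cdot4^n\nu<0.16$. The increasing map $\Theta(t)=t^2+\eps$ on $[0,\infty)$ has two fixed points, $t_0<1/5$ and $t_1=1-t_0>4/5$. Moreover
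\begin{equation}\label{e:t0}
t_0=\eps/t_1\le5.7\cdot4^n\nu\le0.19\cdot4^{-n}.
\end{equation}
By \eqref{e:midu} with $z'=0$, we have $u(z)\le\Theta(u(z/2))$ for all $z\in G$.

\emph{Step 1: on $G_c$, the function $u$ takes no value in $(t_0,t_1)$.}
For $0<t<1$, the set $Y_t=\{y\in G_c:u(y)>t\}$ is open, non-empty and relatively compact. If $t_0<t<t_1$, then $0<\Theta(t)<t$ and
\[
\tfrac12Y_{\Theta(t)}\subseteq Y_t\subseteq Y_{\Theta(t)}.
\]
Halving multiplies $\mu_c$ by $\lambda^{-1}\ge1$. Hence $\lambda=1$, and the three sets have the same measure. The open set $\{y\in G_c:\Theta(t)<u(y)<t\}$ is thus null, and so it is empty. The intervals $(\Theta(t),t)$ cover $(t_0,t_1)$.

\emph{Step 2: $K=\{y\in G_c:u(y)\ge t_1\}$ is an admissible subgroup.}
By Step 1, $K=\{y\in G_c:u(y)>t_0\}$. So $K$ is compact, open and symmetric, and it contains $0$. If $y,y'\in K$, then \eqref{e:midu} gives $u((y+y')/2)^2\ge t_1^2-\eps>t_0^2$, so $(y+y')/2\in K$. In particular $\frac12K\subseteq K$. These two compact open sets have equal measure, so they coincide. Thus $2K=K$, and $K$ is closed under addition.

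For $y,y'\in K$, formula \eqref{e:shiftchi} gives
\[
|\Delta(y,y')-1|\,u(y')=|\chi_{W(y)\psi}(y')-\chi_\psi(y')|\le2\sqrt{1-u(y)^2}\le6/5.
\]
So $|\Delta(y,y')-1|\le3/2$. Every non-trivial subgroup of $\T$ has a point at distance at least $\sqrt3$ from $1$. Hence the character $\Delta(\cdot,y')$ is trivial on $K$, and $K$ is isotropic.

\emph{Step 3: $u$ is small on $X=\R^{2n}\times(G_c\setminus K)$.}
Let $z=(v,y)\in X$. Then $2^{-j}y\notin K$ for all $j$, so
\[
u(2^{-j}z)\le u(2^{-j}y)+\|W(2^{-j}v)\psi-\psi\|\le1/2
\]
for large $j$. Therefore $u(z)\le\Theta^j(1/2)$ for large $j$, where $\Theta^j$ is the $j$-th iterate. Letting $j\to\infty$ gives $u\le t_0$ on $X$. Since $2X=X$, the finite number $J=\int_Xu\,d\mu$ satisfies
\[
J=4^n\int_Xu(2m)\,d\mu(m)\le4^n\big(t_0J+4\nu(1+\nu)\big).
\]
By \eqref{e:t0} we get $J\le5.2\cdot4^n\nu$, and hence
\begin{equation}\label{e:off}
\int_Xu^2\,d\mu\le t_0J\le30\cdot16^n\nu^2\le1/30.
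\end{equation}

\emph{Step 4: choice of $\phi_c$.}
The projections $P_\gamma$, $\gamma\in\widehat K$, from the proof of Theorem \ref{t:class} are the spectral projections of $W_c|_K$. Put $\psi_\gamma=(I\otimes P_\gamma)\psi$, and let $\rho_\gamma$ be the partial trace of $|\psi_\gamma\ra\la\psi_\gamma|$ over $\Hi_c$. Then $\chi_\psi(v,k)=\sum_\gamma\gamma(k)\chi_{\rho_\gamma}(v)$ for $k\in K$. By \eqref{e:off}, orthogonality of characters and (F2),
\[
1-30\cdot16^n\nu^2\le\int_{\R^{2n}\times K}u^2\,d\mu=\mu_c(K)\sum_\gamma\|\rho_\gamma\|_2^2\le\mu_c(K)\max_\gamma\|\psi_\gamma\|^2.
\]
In the last step we used $\|\rho_\gamma\|_2\le\|\psi_\gamma\|^2$ and $\sum_\gamma\|\psi_\gamma\|^2=1$. Since $\mu_c(K)^{-1}$ is a positive integer, it equals $1$. So $P_\gamma=|\phi_c\ra\la\phi_c|$ for a maximizing $\gamma$, and the first assertion follows.

Finally, \eqref{e:moyal} applied to the operators $A\otimes|\phi_c\ra\la\phi_c|$ gives
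\[
\W_{|\psi_n\ra\la\psi_n|}(v)=\int_{G_c}\W_\psi(v,y)\W_{\phi_c}(y)\,d\mu_c(y).
\]
By \eqref{e:coset}, the negative part of this function has mass at most $\nu$.
\end{proof}

\subsection{Bosonic systems}

In this subsection $G=\R^{2n}$ with $n\ge1$. We have $\chi_g(z)=e^{-\pi|z|^2/2}$ and $\W_g(z)=2^ne^{-2\pi|z|^2}$. Gaussian unitaries preserve $\nu$ and $D$. Since no moments of $\psi$ are assumed finite, we must first locate a Gaussian vector that overlaps with $\psi$. We use an approximate convexity argument in the spirit of Hyers and Ulam \cite{HU}.

\begin{lem}\label{l:convex}
Let $u:\R^{2n}\to[0,\infty)$ be continuous, and suppose that $u(z)u(z')\le u((z+z')/2)^2+\eps$ for all $z,z'$. If $t>0$ and $0\le16n\eps\le t^2$, then $u\ge t/2$ on the convex hull of $\{u\ge t\}$.
\end{lem}

\begin{proof}
Suppose that $u\ge\tau\ge t/2$ at both ends of a segment, and put $\tau'=\tau-2\eps/\tau$. Since $4\eps\le\tau^2$, we have $\tau'\ge\tau/2$, and hence $\tau\tau'-\eps\ge\tau'^2$. Every dyadic point of level $j+1$ on the segment is the midpoint of an endpoint and a dyadic point of level $j$. By induction and continuity, $u\ge\tau'\ge\tau-4\eps/t$ on the whole segment.

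It follows, by induction on $j\le2n$, that $u\ge t-4j\eps/t\ge t/2$ at convex combinations of $j+1$ points of $\{u\ge t\}$. Every point of a convex hull in $\R^{2n}$ is a convex combination of $2n+1$ points.
\end{proof}

\begin{prop}\label{p:overlap}
If $\nu(\psi)\le e^{-12n^2}$, then $|\la\phi,\psi\ra|^2\ge e^{-9n^2}$ for some Gaussian unit vector $\phi$.
\end{prop}

\begin{proof}
In Corollary \ref{c:mid} we have $M\le2\cdot4^n$. Put $t=4^{-n-1}$ and $B=\{u\ge t\}$, a compact symmetric neighborhood of $0$. Then
\[
\int_Bu^2\ge1-tM\ge1/2.
\]
Since $\nu\le(2048\,n\,64^n)^{-1}$, the number $\eps=4M\nu$ satisfies $16n\eps\le t^2$. By Lemma \ref{l:convex}, $u\ge t/2$ on the convex hull $B'$ of $B$.

John's theorem \cite{John} gives a centered ellipsoid $E$ with $E\subseteq B'\subseteq\sqrt{2n}\,E$. By Williamson's theorem \cite{Wil}, a linear symplectic map brings $E$ to the form
\[
E=\Big\{z:\sum_{j=1}^n|z_j|^2/r_j^2\le1\Big\},\qquad z_j=(x_j,\xi_j).
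\]
Applying a metaplectic operator to $\psi$, we may assume that $E$ has this form.

Fix $j$ and $z_j$. As a function of the other variables, $\chi_\psi$ is the characteristic function of the partial trace of $W(z_j)^*|\psi\ra\la\psi|$ over the $j$-th mode. This operator has trace norm at most $1$, so the integral of $u^2$ over the other variables is at most $1$. Since $|z_j|\le\sqrt{2n}\,r_j$ on $B$, we obtain $1/2\le2\pi nr_j^2$. Hence $E$ contains the centered ball of radius $(4\pi n)^{-1/2}$, whose volume is $(4n)^{-n}/n!$.

Let $V(z)=\la W(z)g,\psi\ra$. By \eqref{e:husimi}, $|V|^2=\W_\psi*\W_g$ is a probability density. Plancherel's theorem gives
\[
\max|V|^2\ge\int|V|^4=\int u(z)^2e^{-\pi|z|^2}dz\ge\frac{t^2}4\,e^{-1/4}\,\frac{(4n)^{-n}}{n!}\ge\frac{e^{-1/4}}{64\,(64n^2)^n}\ge e^{-9n^2}.\qedhere
\]
\end{proof}

The second part of the next lemma is the familiar first-order condition for a best Gaussian approximation.

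\begin{lem}\label{l:best}
The supremum of $|\la\phi,\psi\ra|$ over Gaussian unit vectors $\phi$ is attained. If it is attained at $g$, then the Taylor series of $\B\psi$ at $0$ has no terms of degree one or two.
\end{lem}

\begin{proof}
The supremum is positive by \eqref{e:barg}. So a maximizing sequence $\phi_j$ has a subsequence converging weakly to some $\phi$ with $0<\|\phi\|\le1$. Along it, $\B\phi_j\to\B\phi$ locally uniformly. By Hurwitz's theorem $\B\phi$ has no zeros. Its logarithmic derivatives are limits of affine functions, so they are affine. Thus $\phi/\|\phi\|$ is Gaussian, and it is a maximizer.

Now let $g$ be a maximizer, and let $q$ be a monomial of degree one or two. For small $\zeta\in\C$, the function $e^{\zeta q}/\|e^{\zeta q}\|$ is the Bargmann transform of a Gaussian unit vector, and $\|e^{\zeta q}\|=1+O(|\zeta|^2)$. Its inner product with $\B\psi$ is $\B\psi(0)+\bar\zeta\la q,\B\psi\ra+O(|\zeta|^2)$. Maximality forces $\la q,\B\psi\ra=0$.
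\end{proof}

We will use the Gaussian Poincar\'e inequality \cite{Bog}. If $Y$ is a centered Gaussian vector with covariance at most $\varsigma I$, and $\Phi$ is a Lipschitz function or a polynomial, then
\begin{equation}\label{e:poinc}
\E|\Phi(Y)|^2\le|\E\Phi(Y)|^2+\varsigma\,\E|\nabla\Phi(Y)|^2.
\end{equation}

\begin{prop}\label{p:boson}
There is an absolute constant $C_1$ such that $\nu(\psi)\le e^{-L}$, with $L>0$, implies $D(\psi)^2\le C_1n^2/L$.
\end{prop}

\begin{proof}
Since $D\le1$, we may assume that $L\ge C_0n^2$ for a large absolute constant $C_0$. After applying a Gaussian unitary, we may also assume that $g$ is a maximizer in Lemma \ref{l:best}. Let $\beta=|\la g,\psi\ra|$. Then $D(\psi)^2=1-\beta^2$, and $\beta^2\ge e^{-9n^2}$ by Proposition \ref{p:overlap}. Put
\[
\kappa=2^{n+1}\beta^{-2}e^{-L},\qquad R=\sqrt{L/(8\pi)},\qquad r=R/16,\qquad s=e^{-\pi r^2/4}=e^{-L/8192}.
\]
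If $C_0$ is large enough, then
\begin{equation}\label{e:param}
\kappa\le e^{-L/2},\qquad r\ge1,\qquad 8^n\sqrt s\le1/4,\qquad 4^n\kappa\le s/2.
\end{equation}

Let $f=\B\psi/\B\psi(0)$ and $U(z)=|f(z)|e^{-\pi|z|^2/2}$. By \eqref{e:barg} and maximality, $U\le U(0)=1$ and $\int U^2=\beta^{-2}$. Put $Q_\pm=\beta^{-2}(\W_\psi)_\pm*\W_g$. Proposition \ref{p:mid}, with $\phi=g$ and $z'=0$, gives
\begin{equation}\label{e:U}
U^2=Q_+-Q_-,\qquad U(2z)\le U(z)^2+2Q_-(z).
\end{equation}
We also have $2Q_-\le\kappa$ and $\int2Q_-\le\kappa$.

\emph{Step 1: $f$ has no zeros in the ball $|z|<R$.}
We have $\W_g(z-a)\W_g(-z-a)=e^{-4\pi|z|^2}\W_g(a)^2$. So the Cauchy--Schwarz inequality gives
\[
Q_+(z)Q_+(-z)\ge e^{-4\pi|z|^2}Q_+(0)^2\ge e^{-4\pi|z|^2}.
\]
If $f(z)=0$, then $Q_+(z)\le\kappa/2$, while $Q_+(-z)\le2$. Hence $e^{-4\pi|z|^2}\le\kappa\le e^{-L/2}$, that is, $|z|\ge R$.

\emph{Step 2: estimates in the ball.}
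On $|z|<R$ write $f=e^h$ with $h$ holomorphic and $h(0)=0$. By Lemma \ref{l:best}, $h$ has no terms of degree below three. Since $U\le1$, we have $\operatorname{Re}h\le\pi R^2/2$. Carath\'eodory's inequality states that if $\sum_{k\ge1}c_k\zeta^k$ has real part at most $A$ on $|\zeta|<R$, then $|c_k|\le2AR^{-k}$. Applying it on complex lines through $0$, we get
\[
|h(z)|\le\pi R^2\sum_{k\ge3}(|z|/R)^k\le2\pi|z|^3/R,\qquad|z|\le R/2.
\]
Let $\partial h$ be the complex gradient. The last bound, together with Cauchy's estimate on discs of radius $|z|$ centered at $z$, yields
\begin{equation}\label{e:inner}
U(z)\le e^{-\pi|z|^2/4},\qquad|\partial h(z)|\le16\pi|z|^2/R,\qquad|z|\le2r.
\end{equation}

\emph{Step 3: the tail.}
By \eqref{e:inner}, $U\le s$ on the shell $r\le|z|\le2r$. Since $s^2+\kappa\le s$, inequality \eqref{e:U} carries this bound to each successive dyadic shell. So $U\le s$ for all $|z|\ge r$.

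By \eqref{e:U}, $U$ is integrable. Its integral over the first shell is at most $\sqrt s\int e^{-\pi|z|^2/8}dz=8^n\sqrt s$. Therefore $J=\int_{|z|\ge r}U$ satisfies
\[
J\le8^n\sqrt s+4^n\int_{|z|\ge r}U(2z)\,dz\le8^n\sqrt s+4^n(sJ+\kappa).
\]
By \eqref{e:param} this gives $J\le1$, and hence
\begin{equation}\label{e:tail}
\int_{|z|\ge r}U^2\le s.
\end{equation}

\emph{Step 4: conclusion.}
Let $\theta:\C^n\to[0,1]$ be a radial 1-Lipschitz function equal to $1$ for $|z|\le r$ and to $0$ for $|z|\ge2r$. By the mean value property, $|\int\theta f\,e^{-\pi|z|^2}dz|\le|f(0)|=1$. The real gradient satisfies $|\nabla(\theta f)|^2\le(4\theta^2|\partial h|^2+2|\nabla\theta|^2)|f|^2$. Apply \eqref{e:poinc} to $\theta f$ and the measure $e^{-\pi|z|^2}dz$, for which $\varsigma=1/(2\pi)$. With \eqref{e:inner} and \eqref{e:tail} we obtain
\[
\beta^{-2}=\int U^2\le s+\int\theta^2U^2\le1+2s+\frac{512\pi}{R^2}\int_{|z|\le2r}|z|^4U^2.
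\]
The region $|z|^2\le4n$ contributes at most $16n^2\beta^{-2}$ to the last integral. On the remaining region, \eqref{e:inner} and $|z|^4e^{-\pi|z|^2/8}\le4$ give $|z|^4U^2\le4e^{-\pi n/2}e^{-\pi|z|^2/4}$. So that region contributes at most $4(4e^{-\pi/2})^n\le4$. Multiplying by $\beta^2$, we conclude that
\[
1-\beta^2\le2s+\frac{10240\,\pi n^2}{R^2}=2e^{-L/8192}+\frac{81920\,\pi^2n^2}{L}\le\frac{C_1n^2}L.\qedhere
\]
\end{proof}

\subsection{General 2-regular systems}

\begin{proof}[Proof of Theorem \ref{t:main}(1) and (2)]
Let $n=0$. If $\nu(\psi)>1/30$, there is nothing to prove. Otherwise Proposition \ref{p:split} gives the stronger bound $D(\psi)\le\sqrt{30}\,\nu(\psi)$.

Let $n\ge1$ and $L=\log(1/\delta)$. We may assume that $L\ge7n^2$, so that $\delta\le16^{-n}/30$. Proposition \ref{p:split} gives $\phi_c$ and $\psi_n$ with $\|\psi_n\|^2\ge1-\delta$. The unit vector $\psi'=\psi_n/\|\psi_n\|$ has $\nu(\psi')\le2\delta\le e^{-L/2}$. Testing $\psi$ against the vectors $\phi\otimes\phi_c$ with $\phi$ Gaussian, and using Proposition \ref{p:boson}, we get
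\[
D(\psi)^2\le1-\|\psi_n\|^2\big(1-D(\psi')^2\big)\le\delta+\frac{2C_1n^2}L\le\frac{(2C_1+1)n^2}L.\qedhere
\]
\end{proof}

\begin{cor}[Hudson's theorem for 2-regular phase spaces]\label{c:hudson}
A unit vector $\psi\in\Hi$ satisfies $\W_\psi\ge0$ a.e.\ if and only if it is B-Gaussian. Such vectors exist if and only if doubling preserves the Haar measure of $G_c$.
\end{cor}

\begin{proof}
A B-Gaussian unit vector has non-negative Wigner function by Theorem \ref{t:class} and \eqref{e:coset}. Conversely, if $\nu(\psi)=0$, then Proposition \ref{p:split} gives $\psi=\psi_n\otimes\phi_c$ with $\nu(\psi_n)=0$. If $n\ge1$, Proposition \ref{p:boson} and Lemma \ref{l:best} show that $\psi_n$ is Gaussian.

An admissible subgroup satisfies $2K=K$, which forces $\lambda=1$. Conversely, let $\lambda=1$ and let $K_0\le G_c$ be compact and open. Then $K_1=K_0\cap K_0^\Delta$ is compact, open and isotropic. Since $K_1^\Delta/K_1$ is finite, $K_1$ lies in a maximal isotropic subgroup $K\le K_1^\Delta$. For $y\in K^\Delta$ the group $K+\Z y$ is isotropic, so $K=K^\Delta$. Finally $2K=K$ because $\lambda=1$. Hence $\rho_{K,1}$ is a pure B-Gaussian state on $\Hi_c$, and we tensor it with $g$.
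\end{proof}

\subsection{Optimality}

For $n\ge1$ our examples are multimode versions of the cubic phase state of \cite{GKP}; see \cite{ACPD} for a study of the negativity in the one-mode case. To obtain the factor $n$ we need a cubic form that is small on the unit sphere but has large coefficients. It comes from the classical random sign construction (cf.\ \cite{Kah}).

\begin{lem}\label{l:tensor}
There is a real symmetric trilinear form $T$ on $\R^n$ with $|T(x,y,z)|\le|x||y||z|$ and $\|T\|_2^2:=\sum_{i,j,k}T_{ijk}^2\ge(n/22)^2$.
\end{lem}

\begin{proof}
Let $S$ be the symmetric tensor whose entries $S_{ijk}$, $i\le j\le k$, are independent random signs. For unit vectors $x,y,z$, the number $S(x,y,z)$ is a combination of these signs whose squared coefficients sum to at most $6$. By Hoeffding's inequality, $|S(x,y,z)|>11\sqrt n$ has probability at most $2e^{-121n/12}$.

The unit sphere has a $\frac16$-net with at most $13^n$ points, and $2\cdot13^{3n}e^{-121n/12}<1$. So some $S$ is bounded by $11\sqrt n$ on all triples from the net, and hence by $22\sqrt n$ on all triples of unit vectors. Take $T=S/(22\sqrt n)$.
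\end{proof}

\begin{prop}\label{p:cubic}
Let $0<\tau\le10^{-5}/n$, $p(x)=\tau T(x,x,x)$ and $\psi=e^{2\pi ip}g$. Then
\[
\nu(\psi)\le\exp\big(-1/(400\tau^2)\big)\qquad\text{and}\qquad D(\psi)\ge c_1\tau n,
\]
where $c_1>0$ is an absolute constant.
\end{prop}

\begin{proof}
We have $\W_\psi(x,\xi)=\int\psi(x+y/2)\overline{\psi(x-y/2)}e^{-2\pi i\xi\cdot y}dy$ and $p(x+y/2)-p(x-y/2)=\nabla p(x)\cdot y+p(y)/4$. Hence
\begin{equation}\label{e:cubicW}
\W_\psi(x,\xi)=2^ne^{-2\pi|x|^2}A(\xi-\nabla p(x)),\qquad A(\xi)=2^{-n/2}\int_{\R^n}e^{\Phi(y)}dy,
\end{equation}
where $\Phi(y)=-\frac\pi2y\cdot y+\frac{\pi i}2p(y)-2\pi i\xi\cdot y$. The function $A$ is real, and $\nu(\psi)=2^{n/2}\int A_-$.

The polynomial $p$ is odd, and $|\nabla p(y)|\le3\tau|y|^2$. So for every centered Gaussian vector $Y$ with covariance at most $I$, inequality \eqref{e:poinc} gives
\begin{equation}\label{e:var}
\E\big(\tfrac\pi2p(Y)\big)^2\le\tfrac{9\pi^2}4\tau^2\,\E|Y|^4\le\tfrac{27\pi^2}4\tau^2n^2\le(9\tau n)^2.
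\end{equation}

\emph{The negativity.}
Put $\varrho=1/(6\tau)$. For $\eta\in\R^n$ with $|\eta|\le\varrho$,
\begin{align*}
\Phi(y+i\eta)={}&\Big(\tfrac\pi2|\eta|^2+\tfrac\pi2p(\eta)+2\pi\xi\cdot\eta\Big)-\tfrac\pi2q_\eta(y)\\
&+\tfrac{\pi i}2p(y)-\pi i\Big(\eta+\tfrac{3\tau}2T(\eta,\eta,\cdot)+2\xi\Big)\cdot y,
\end{align*}
where $q_\eta(y)=|y|^2+3\tau T(\eta,y,y)\ge|y|^2/2$. The integrand thus has Gaussian decay uniformly in $|\eta|\le\varrho$. By Cauchy's theorem, we may replace $y$ by $y+i\eta$ in the integral defining $A$.

If $|\xi|\le\varrho/4$, then $\eta\mapsto-2\xi-\frac{3\tau}2T(\eta,\eta,\cdot)$ maps the ball $|\eta|\le\varrho$ into itself with Lipschitz constant $1/2$. At its fixed point, the term linear in $y$ vanishes. So $A(\xi)$ is a positive multiple of $\E\cos(\frac\pi2p(Y))$, where $Y$ has density proportional to $e^{-\pi q_\eta/2}$. This $Y$ has covariance at most $\frac2\pi I$. By \eqref{e:var} and $\cos t\ge1-t^2/2$, we get $A(\xi)>0$.

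If $|\xi|>\varrho/4$, take $\eta=-\frac\varrho4\xi/|\xi|$. The constant term is at most $\pi|\eta|^2-2\pi|\eta||\xi|\le-\pi\varrho|\xi|/4$. Hence $|A(\xi)|\le2^{n/2}e^{-\pi\varrho|\xi|/4}$. Using $|\xi|\ge n^{-1/2}\sum_j|\xi_j|$ and $\varrho\ge11\sqrt n$, we obtain
\[
\nu(\psi)\le2^ne^{-\pi\varrho^2/32}\int e^{-\pi\varrho|\xi|/8}d\xi\le e^{-\pi\varrho^2/32}\Big(\frac{32\sqrt n}{\pi\varrho}\Big)^n\le e^{-1/(400\tau^2)}.
\]

\emph{The distance.}
Let $\Pi$ be the parity operator and $\Pi_z=W(z)\Pi W(z)^*$, so that $\la\psi,\Pi_z\psi\ra=2^{-n}\W_\psi(z)$. A Gaussian unit vector $\phi$ centered at $z$ lies in the range of the projection $(I+\Pi_z)/2$. Thus $|\la\phi,\psi\ra|^2\le(1+2^{-n}\W_\psi(z))/2$. By \eqref{e:cubicW} and $A(0)>0$,
\[
2D(\psi)^2\ge1-\sup_\xi A(\xi).
\]

Now let $Y$ be centered Gaussian with covariance $\pi^{-1}I$. Then $A(\xi)=\E\cos Z$, where $Z=\Gamma-\Lambda$, $\Gamma=\frac\pi2p(Y)$ and $\Lambda=2\pi\xi\cdot Y$. By \eqref{e:var}, $\|\Gamma\|_{L^2}\le9\cdot10^{-5}$. If $\|\Lambda\|_{L^2}\ge1/25$, then
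\[
1-A(\xi)\ge1-\E\cos\Lambda-\E|\Gamma|\ge1-e^{-1/1250}-9\cdot10^{-5}\ge(\tau n)^2.
\]
Otherwise $\|Z\|_{L^2}\le2/25$. A polynomial of degree at most three in Gaussian variables satisfies $\E Z^4\le3^6(\E Z^2)^2$ by hypercontractivity \cite[Theorem 5.10]{Jan}. Hence
\[
1-A(\xi)\ge\tfrac12\E Z^2-\tfrac1{24}\E Z^4\ge\tfrac14\E Z^2.
\]
The component of $Z$ in the third Wiener chaos does not depend on $\xi$. Its squared norm is $(\pi\tau/2)^2\pi^{-3}\,3!\,\|T\|_2^2$. So $\E Z^2\ge\frac3{2\pi}(\tau n/22)^2$. In both cases $1-A(\xi)$ is at least an absolute constant times $(\tau n)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
By Theorem \ref{t:class}, there is a B-Gaussian unit vector $\phi_c\in\Hi_c$. Let $K$ be its subgroup.

If $n\ge1$, take $\psi$ from Proposition \ref{p:cubic} with
\[
\tau=\min\Big\{\frac{10^{-5}}n,\ \frac1{20\sqrt{\log(1/\delta)}}\Big\}.
\]
Then $\nu(\psi\otimes\phi_c)=\nu(\psi)\le\delta$ by \eqref{e:coset}. Also $D(\psi\otimes\phi_c)\ge D(\psi)\ge c_1\tau n$, because all B-Gaussian unit vectors are products.

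If $n=0$, then $K\ne G$, since $K$ is isotropic and $G\ne\{0\}$. Choose $z\notin K$, so that $W(z)\phi_c\perp\phi_c$. Put $b=\delta/2\le1/4$ and $\psi=\sqrt{1-b^2}\,\phi_c+b\,W(z)\phi_c$. The two diagonal terms of $\W_\psi$ are non-negative. By \eqref{e:shiftW}, each of the two cross terms has $L^1$-norm at most $b$. So $\nu(\psi)\le\delta$.

By \eqref{e:moyal} and \eqref{e:coset}, the squared overlap of two distinct pure B-Gaussian states is the measure of the intersection of two distinct cosets of compact open subgroups of measure $1$. This is at most $1/2$, so such states are at trace distance at least $1/\sqrt2$. Since $\psi$ is at distance $b$ from $\phi_c$, we get $D(\psi)\ge\min\{b,1/\sqrt2-b\}=\delta/2$.
\end{proof}

\begin{rem}
Taking $\tau=10^{-5}/n$ gives $n$-mode states with negativity at most $e^{-n^2}$ whose distance from the pure Gaussian states is bounded below by an absolute constant. So bosonic systems admit no robust Hudson theorem that is uniform in the number of modes, whereas Theorem \ref{t:main}(1) is uniform over all qudit and $p$-adic systems.
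\end{rem}

\section{Conclusion and Outlook}

We have determined the B-Gaussian states of every quantum kinematical system. For 2-regular systems we have also determined, up to absolute constants, how far a pure state of given small negativity can be from them. The order of this distance depends on the phase space only through the dimension of its Euclidean part.

We have not optimized the constants, and those we obtain in the bosonic case are far apart. Their best values remain open, as does a version of Theorem \ref{t:main} for nearly pure mixed states. Finally, 2-regularity cannot simply be dropped from Corollary \ref{c:hudson}: a computational basis state of a qubit has a non-negative Wigner function, while a qubit has no B-Gaussian state. It would be interesting to know which other phase spaces satisfy a robust Hudson theorem.

\end{document}
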